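\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\ee{\mathrm{e}}
\newcommand\G{\overline{\Gamma}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Rigidity of the Guivarc'h inequality]{A short proof of the rigidity of the Guivarc'h inequality in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an admissible random walk with finite super-exponential moment on a non-elementary relatively hyperbolic group equipped with a word metric. Dussaule and Gekhtman proved that the Guivarc'h inequality is an equality exactly when the Green and word distances are roughly similar, and exactly when the harmonic and Patterson--Sullivan measures are equivalent, in which case the densities are bounded. We give a short proof of this theorem. It goes directly from the equality to the comparison of the distances, using a supermartingale and the ergodicity of the Bernoulli shift. The only substantial geometric input is the existence of the Floyd map.
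\end{abstract}

\maketitle

\section{Introduction}
\subsection{Entropy, drift and the Green distance}
Let $\Gamma$ be a group with a finite symmetric generating set $S$. Write $d_w$ for the word distance, $\|g\|=d_w(e,g)$, and $B(r)$ for the closed ball of radius $r$ around $e$. The volume growth is $v=\lim\frac1n\log|B(n)|$. Let $\mu$ be a probability measure on $\Gamma$. We assume throughout that $\mu$ is \emph{admissible}, meaning that its support generates $\Gamma$ as a semigroup, and that it has \emph{finite super-exponential moment}, meaning that $\sum_g\mu(g)t^{\|g\|}<\infty$ for every $t>1$. It need not be symmetric.

The random walk is $\omega_n=g_1\cdots g_n$, where the $g_k$ are independent with law $\mu$. Its Green function is $G(x,y)=\sum_{n\geq0}\mu^{*n}(x^{-1}y)$, which is finite for the groups considered below. The probability that the walk started at $x$ ever visits $y$ is $F(x,y)=G(x,y)/G(e,e)$. The \emph{Green distance} $d_G=-\log F$ of \cite{BB} is left invariant and satisfies the triangle inequality. The drift $l$ and the entropy $h$ are given by the almost sure limits
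\begin{equation}\label{limits}
l=\lim\frac{\|\omega_n\|}{n},\qquad h=\lim\frac{-\log\mu^{*n}(\omega_n)}{n}=\lim\frac{d_G(e,\omega_n)}{n}.
\end{equation}
These limits exist by Kingman's theorem. The last equality holds for every transient walk whose step distribution has finite entropy \cite[Theorem~1.1]{BHM1}. The Guivarc'h inequality \cite{Guivarch} reads $h\leq lv$.

\subsection{Two measures on the boundary}
From now on, $\Gamma$ is non-elementary relatively hyperbolic, and $\G=\Gamma\cup\partial_B\Gamma$ is its Bowditch compactification. Almost every sample path has a limit $\omega_\infty\in\partial_B\Gamma$, whose law $\nu$ is the \emph{harmonic measure}. For $s>v$, define a probability measure $\kappa_s$ on $\Gamma$ by
$$\kappa_s(g)=\frac{\ee^{-s\|g\|}}{\sum_{x\in\Gamma}\ee^{-s\|x\|}}.$$
A \emph{Patterson--Sullivan measure} is a weak limit $\kappa$ of $\kappa_s$ on $\G$, along a sequence of values of $s$ decreasing to $v$. It is carried by $\partial_B\Gamma$, see \cite{Yang}. We fix any such $\kappa$.

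\subsection{Rigidity in relatively hyperbolic groups}
Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM2} characterized the equality $h=lv$ for symmetric walks on hyperbolic groups. Non-symmetric walks on these groups are treated in \cite{GMM} and \cite{Tanaka}. The extension to relatively hyperbolic groups is the main theorem of Dussaule and Gekhtman, and our purpose is to give it a new proof.

\begin{theorem}[{\cite{DG}}]\label{main}
Let $\Gamma$ be a non-elementary relatively hyperbolic group with a word metric $d_w$, and let $\mu$ be an admissible probability measure on $\Gamma$ with finite super-exponential moment. The following are equivalent.
\begin{enumerate}
\item $h=lv$.
\item The measures $\nu$ and $\kappa$ are equivalent.
\item There is $C\geq1$ such that $C^{-1}\nu\leq\kappa\leq C\nu$.
\item $\sup_{g\in\Gamma}|d_G(e,g)-vd_w(e,g)|<\infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{DG} follows the order $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, as in \cite{BHM2}. Its first step uses Yang's Patterson--Sullivan theory \cite{Yang}, a shadow lemma for $\nu$, a differentiation theorem for partial shadows and the deviation inequalities of \cite{MS}. Its second step uses invariant measures on pairs of boundary points and their ergodicity. Gekhtman and Tiozzo \cite{GT} apply the same scheme to geometrically finite actions on hyperbolic spaces. For actions on hyperbolic spaces, Kim and Zimmer \cite{KZ} deduce the analogues of (3) and (4) from a general measurable rigidity theorem. Their hypothesis is that the two measures are not singular, rather than the equality $h=lv$.

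We need none of these tools, nor the Martin boundary. We prove $(1)\Rightarrow(4)$ directly, by following along a sample path the function
$$\Delta(g)=v\|g\|-d_G(e,g).$$
By \eqref{limits}, $\Delta(\omega_n)/n$ tends to $lv-h$. A maximal inequality shows that $\Delta(\omega_n)$ is always bounded below, and a recurrence argument shows that it does not tend to $+\infty$ when $h=lv$. So its lower limit is finite. The corresponding lower limit for a bilateral path is shift invariant, hence constant, and therefore it does not change when an element $g$ is inserted in the middle of the path. But a suitable insertion of $g$ changes it by $\Delta(g)$, up to a uniform error. Thus $\Delta$ is bounded. The statements about measures then follow from the definition of $\kappa$.

\begin{remark}
Besides \eqref{limits}, the Guivarc'h inequality and textbook probability, we quote two theorems: Gerasimov's theorem on the Floyd map, and the Kesten--Day theorem on the spectral radius. Both are stated in Section~\ref{background}. We also use the relative Ancona inequality of Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY}, which is an input of \cite{DG} too, but we include a complete proof of it.
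\end{remark}

Several ideas are borrowed. The recurrence argument adapts Kesten's theorem that stationary sums tending to infinity grow linearly \cite{Kesten2}, see also \cite{Atkinson}. Maximal inequalities for Martin kernels are classical, and one is used in \cite{BHM1}. The principle that an almost additive function with small fluctuations along a random walk must be bounded is familiar from central limit theorems for quasimorphisms \cite{BH}.

\subsection{Organization of the paper}
Section~\ref{background} collects what we need about the group and the walk. In particular, it states that $\Delta$ is almost additive on products without cancellation, which is Proposition~\ref{additive}. Section~\ref{ancona} proves this proposition, and a reader who accepts the lemma of Karlsson and the inequality of \cite{GGPY} may skip most of it. Section~\ref{rigidity} contains the proof of Theorem~\ref{main}, in the order $(1)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$.

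\section{Background on relatively hyperbolic groups}\label{background}
\subsection{The Bowditch compactification and the Floyd metric}
We use the following standard facts, see \cite{Bowditch} and \cite{Gerasimov}. The space $\G$ is compact and metrizable, and the points of $\Gamma$ are isolated in it. Left multiplication extends to an action on $\G$ by homeomorphisms. Since $\Gamma$ is non-elementary, this action has no global fixed point and $\Gamma$ is non-amenable. We fix any metric $\rho$ defining the topology of $\G$.

Given $\lambda\in(0,1)$, assign the length $\lambda^n$ to each edge of the Cayley graph at distance $n$ from $e$. The resulting path metric $\delta$ on $\Gamma$ is the \emph{Floyd metric}. Following a word geodesic from $x$ to $y$ gives
\begin{equation}\label{floydstep}
\delta(x,y)\leq d_w(x,y)\,\lambda^{\|x\|-d_w(x,y)}.
\end{equation}

\begin{theorem}[{Gerasimov \cite[Map theorem]{Gerasimov}}]\label{floydmap}
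There is $\lambda\in(0,1)$ such that the identity of $\Gamma$ extends to a uniformly continuous map from the completion of $(\Gamma,\delta)$ to $(\G,\rho)$.
\end{theorem}

We fix such a $\lambda$. The next lemma is a soft version of the extension lemma of \cite{Yang2}.

\begin{lemma}\label{separate}
There are a finite set $A\subset\Gamma$ and $\epsilon_0>0$ such that for all $p,q\in\G$, some $a\in A$ satisfies $\rho(p,aq)>\epsilon_0$.
\end{lemma}

\begin{proof}
No point is fixed by $\Gamma$, so the open sets $\{(p,q):\rho(p,aq)>\epsilon\}$, for $a\in\Gamma$ and $\epsilon>0$, cover the compact space $\G\times\G$. Take a finite subcover.
\end{proof}

\subsection{The bilateral random walk}
The Kesten--Day theorem \cite{Kesten1}, \cite{Day} says that an admissible measure on a non-amenable group satisfies $\theta:=\limsup\mu^{*n}(e)^{1/n}<1$. Since $\mu^{*n}(e)^k\leq\mu^{*nk}(e)$, we have $\mu^{*n}(e)\leq\theta^n$ for every $n$.

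\begin{lemma}\label{decay}
There are $\Lambda>1$ and $c>0$ such that for all $g\in\Gamma$ and $n\geq0$,
$$F(e,g)\geq\Lambda^{-\|g\|},\qquad \mu^{*n}(g)\leq\theta^n\Lambda^{\|g\|},\qquad P(\|\omega_n\|\leq cn)\leq\ee^{-cn}.$$
In particular, $l>0$.
\end{lemma}

\begin{proof}
Choose $\Lambda$ so that each element of $S$ has mass at least $1/\Lambda$ for some convolution power of $\mu$. Then each $g$ has mass at least $\Lambda^{-\|g\|}$ for some convolution power, which gives the first bound. Applying this to $g^{-1}$, we find $k$ with $\mu^{*n}(g)\Lambda^{-\|g\|}\leq\mu^{*(n+k)}(e)\leq\theta^n$. Finally, $P(\|\omega_n\|\leq cn)\leq\theta^n((|S|+1)\Lambda)^{cn}$, which is at most $\ee^{-cn}$ when $c$ is small.
\end{proof}

The first bound and the triangle inequality for $d_G$ show that, with $L=v+\log\Lambda$,
\begin{equation}\label{lipschitz}
|\Delta(agb)-\Delta(g)|\leq L(\|a\|+\|b\|)\qquad\text{for all }a,g,b\in\Gamma.
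\end{equation}
Note also that $\Delta(e)=0$.

We now take independent increments $(g_n)_{n\in\Z}$ of law $\mu$, and define $\omega_n$ for all $n\in\Z$ by $\omega_0=e$ and $\omega_n=\omega_{n-1}g_n$. The shift $T$ of the increments acts on paths by $(T\omega)_n=\omega_1^{-1}\omega_{n+1}$. It preserves $P$, and all its positive powers are ergodic.

The sequence $(\omega_{-n})_{n\geq0}$ is independent of $(\omega_n)_{n\geq0}$. It is a random walk driven by the reflected measure $\check\mu(g)=\mu(g^{-1})$. This measure satisfies our assumptions, and has the same $h$ and $l$ as $\mu$. Its hitting probabilities are $\check F(x,y)=F(y,x)$, so the function associated with it is $\check\Delta(g)=\Delta(g^{-1})$.

\begin{lemma}\label{endpoints}
Almost surely, $\omega_n$ has limits $\omega_{\pm\infty}\in\partial_B\Gamma$ as $n\to\pm\infty$. These limits are distinct with positive probability.
\end{lemma}

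\begin{proof}
We recall the argument of \cite{Karlsson2} for convergence. Almost surely, $\|g_n\|=o(n)$ and $\|\omega_n\|\sim ln$ as $n\to+\infty$. By \eqref{floydstep}, $\sum_{n\geq0}\delta(\omega_n,\omega_{n+1})$ is finite, so $\omega_n$ converges in $\G$ by Theorem~\ref{floydmap}. The limit is not in $\Gamma$, because $\|\omega_n\|\to\infty$. The same holds for the reflected walk.

The two limits are independent. If they were almost surely equal, they would be almost surely equal to a constant $\xi$. As $\omega_\infty=g_1(T\omega)_\infty$, the support of $\mu$ would fix $\xi$, and so would $\Gamma$, which is impossible.
\end{proof}

\subsection{Almost additivity}
The condition that $x^{-1}$ and $y$ are far apart in $\G$ expresses that there is little cancellation in the product $xy$. The following proposition is proved in the next section.

\begin{proposition}\label{additive}
For every $\epsilon>0$ there is $C_\epsilon\geq1$ such that all $x,y\in\Gamma$ with $\rho(x^{-1},y)>\epsilon$ satisfy
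\begin{enumerate}
\item[a)] $\|xy\|\geq\|x\|+\|y\|-C_\epsilon$,
\item[b)] $F(e,xy)\leq C_\epsilon F(e,x)F(e,y)$,
\item[c)] $|\Delta(xy)-\Delta(x)-\Delta(y)|\leq C_\epsilon$.
\end{enumerate}
\end{proposition}

\section{The Karlsson and Ancona inequalities}\label{ancona}
The two lemmas of this section are known. The first is due to Karlsson \cite{Karlsson}. The second is \cite[Theorem~1.1]{GGPY} for our Floyd metric. Our proof of it is a condensed form of the induction on scales in that paper, which has its origin in work of Ancona \cite{Ancona} and Gou\"ezel \cite{Gouezel}.

\begin{lemma}\label{karlsson}
For every $\epsilon>0$, the quantity $\|x\|+\|y\|-d_w(x,y)$ is bounded above on the set of pairs with $\delta(x,y)\geq\epsilon$.
\end{lemma}

\begin{proof}
Let $p$ be a vertex closest to $e$ on a word geodesic from $x$ to $y$, and let $R=\|p\|$. A vertex of the geodesic at distance $k$ from $p$ has norm at least $\max(R,k-R)\geq(R+k)/3$. Hence $\epsilon\leq\delta(x,y)\leq4\sum_{k\geq0}\lambda^{(R+k)/3}$, which bounds $R$. Finally, $\|x\|+\|y\|-d_w(x,y)\leq2R$.
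\end{proof}

\begin{lemma}\label{relancona}
For every $\epsilon>0$, the quantity
$$Q(x,y)=\frac{F(x,y)}{F(x,e)F(e,y)}$$
is bounded on the set of pairs with $\delta(x,y)\geq\epsilon$.
\end{lemma}

\begin{proof}
Fix an integer $K$ with $\theta^K\Lambda^8<1$. For integers $r\geq1$, put
$$\epsilon_r=Kr^2\lambda^{r/2},\qquad \eta_r=\Lambda^{4r}\Big(Kr\,P(\|g_1\|>r/2)+\frac{\theta^{Kr}\Lambda^{4r}}{1-\theta}\Big).$$
Both sequences are summable. For $\eta_r$, this uses the super-exponential moment. In this proof, a maximum over the empty set is $0$.

We claim that if $x,y\in B(2r)$ and $\delta(x,y)>\epsilon_r$, then
\begin{equation}\label{onestep}
Q(x,y)\leq\eta_r+\max_{z\in Z}Q(z,y),\qquad\text{where }Z=\{z\in B(r):\delta(x,z)\leq\epsilon_r\}.
\end{equation}
Consider the walk $x_n=x\omega_n$, $n\geq0$, and let $\tau\in[0,\infty]$ be the first time it lies in $B(r)$. Call a path \emph{exceptional} if one of its first $Kr$ increments has norm greater than $r/2$, or if it visits $y$ after time $Kr$. By Lemma~\ref{decay}, exceptional paths have probability at most $\Lambda^{-4r}\eta_r\leq\eta_rF(x,e)F(e,y)$.

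Take a path that visits $y$ and is not exceptional. By \eqref{floydstep}, each of its steps up to time $\min(\tau,Kr)$ has Floyd length at most $r\lambda^{r/2}$. So $\delta(x,x_n)\leq\epsilon_r$, and in particular $x_n\neq y$, for all $n\leq\min(\tau,Kr)$. Since $y$ is visited by time $Kr$, we conclude that $\tau<Kr$, that $x_\tau\in Z$, and that $y$ is visited after time $\tau$. Write $p(z)=P(\tau<\infty,x_\tau=z)$. By the strong Markov property, these paths have probability at most
$$\sum_{z\in Z}p(z)F(z,y)=F(e,y)\sum_{z\in Z}p(z)F(z,e)Q(z,y)\leq F(e,y)F(x,e)\max_{z\in Z}Q(z,y).$$
This proves \eqref{onestep}.

Replacing $\mu$ by $\check\mu$ exchanges the two variables of $Q$ and leaves $\epsilon_r$ and $\eta_r$ unchanged. So \eqref{onestep} has a counterpart in which $y$ is moved instead of $x$. Let $M(r,t)$ be the maximum of $Q(x,y)$ over $x,y\in B(r)$ with $\delta(x,y)\geq t$. Moving first $x$ and then $y$, we obtain
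$$M(2r,t)\leq2\eta_r+M(r,t-2\epsilon_r)\qquad\text{whenever }t>2\epsilon_r.$$
Choose $r_0$ with $2\sum_{r\geq r_0}\epsilon_r<\epsilon$. Iterating gives $M(2^kr_0,\epsilon)\leq2\sum_r\eta_r+M(r_0,0)$ for every $k$, and the right-hand side is finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{additive}]
By uniform continuity in Theorem~\ref{floydmap}, $\rho(x^{-1},y)>\epsilon$ implies $\delta(x^{-1},y)\geq\epsilon'$, where $\epsilon'>0$ depends only on $\epsilon$. The two lemmas, applied to the pair $(x^{-1},y)$, give a) and b). Together with the triangle inequalities for $d_w$ and $d_G$, these give c), after enlarging the constant.
\end{proof}

\section{Rigidity of the Guivarc'h inequality}\label{rigidity}
Let $A$ and $\epsilon_0$ be given by Lemma~\ref{separate}. We write $C_0=C_{\epsilon_0}$ and $R_0=\max_{a\in A}\|a\|$.

\subsection{A maximal inequality}
The first step does not assume that $h=lv$.

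\begin{proposition}\label{below}
Almost surely, $\inf_{n\geq0}\Delta(\omega_n)>-\infty$.
\end{proposition}

\begin{proof}
For $v<s\leq v+1$, define
$$u_s(x)=\sum_{y\in\Gamma}\kappa_s(y)\frac{F(x,y)}{F(e,y)}.$$
Each function $F(\cdot,y)$ is superharmonic, that is, $\sum_g\mu(g)F(xg,y)\leq F(x,y)$. Hence $u_s(\omega_n)$ is a non-negative supermartingale, and it starts at $u_s(e)=1$.

Fix $x\in\Gamma$. For each $z\in\Gamma$, choose $a_z\in A$ with $\rho(x^{-1},a_zz)>\epsilon_0$, and put $y=xa_zz$. By Proposition~\ref{additive}~b) and the triangle inequality,
$$\frac{F(x,y)}{F(e,y)}=\frac{F(e,a_zz)}{F(e,xa_zz)}\geq\frac{1}{C_0F(e,x)},\qquad \kappa_s(y)\geq\ee^{-s\|x\|-sR_0}\kappa_s(z).$$
The map $z\mapsto y$ is at most $|A|$-to-one. Summing over $z$, we get
$$u_s(x)\geq c_0\,\ee^{d_G(e,x)-s\|x\|},\qquad\text{where }c_0=\frac{\ee^{-(v+1)R_0}}{|A|C_0}.$$
Doob's maximal inequality for non-negative supermartingales now gives, for all $t>0$,
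$$P\big(d_G(e,\omega_n)-s\|\omega_n\|>t\text{ for some }n\geq0\big)\leq c_0^{-1}\ee^{-t}.$$
As $s$ decreases to $v$, these events increase to $\{\inf_{n\geq0}\Delta(\omega_n)<-t\}$. This event thus has probability at most $c_0^{-1}\ee^{-t}$, and we let $t\to\infty$.
\end{proof}

\subsection{Guivarc'h equality and recurrence}
We next rule out that $\Delta(\omega_n)$ tends to infinity sublinearly.

\begin{proposition}\label{above}
If $h=lv$, then almost surely $\liminf_{n\to+\infty}\Delta(\omega_n)<+\infty$.
\end{proposition}

\begin{proof}
By \eqref{lipschitz}, the event $\{\Delta(\omega_n)\to+\infty\text{ as }n\to+\infty\}$ is $T$-invariant, so it has probability $0$ or $1$. We assume that it has probability $1$ and show that $h<lv$. Put
$$D(\omega)=\sup_{i\leq0\leq j}\big|\Delta(\omega_i^{-1}\omega_j)-\Delta(\omega_i^{-1})-\Delta(\omega_j)\big|.$$
This is finite whenever $\omega_{-\infty}\neq\omega_\infty$. Indeed, Proposition~\ref{additive}~c) bounds the terms in which $|i|$ and $j$ are both large. The others are bounded as well, since every term is at most $2L\min(\|\omega_i\|,\|\omega_j\|)$ by \eqref{lipschitz}. By Lemma~\ref{endpoints}, there are therefore $R>0$ and $N\geq1$ such that the event
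$$\mathcal E=\{D\leq R\text{ and }\Delta(\omega_j)\geq R+1\text{ for all }j\geq N\}$$
has positive probability. If $n\geq0$, $T^n\omega\in\mathcal E$ and $n'\geq n+N$, then taking $i=-n$ and $j=n'-n$ in $D(T^n\omega)$ gives
$$\Delta(\omega_{n'})\geq\Delta(\omega_n)+\Delta(\omega_n^{-1}\omega_{n'})-R\geq\Delta(\omega_n)+1.$$
Let $n_1<n_2<\cdots$ be the positive multiples $n$ of $N$ such that $T^n\omega\in\mathcal E$. Birkhoff's theorem for $T^N$ shows that $k/n_k\to P(\mathcal E)/N$ almost surely. Since $\Delta(\omega_{n_k})\geq\Delta(\omega_{n_1})+k-1$, we get from \eqref{limits} that $lv-h\geq P(\mathcal E)/N>0$.
\end{proof}

\subsection{Comparison of the distances}
We can now prove the main implication.

\begin{proposition}\label{oneimpliesfour}
If $h=lv$, then $\Delta$ is bounded on $\Gamma$.
\end{proposition}

\begin{proof}
By Propositions~\ref{below} and~\ref{above}, applied to $\check\mu$ and to $\mu$, the quantities
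$$\alpha=\liminf_{i\to-\infty}\Delta(\omega_i^{-1}),\qquad\beta=\liminf_{j\to+\infty}\Delta(\omega_j)$$
are almost surely finite. For $x\in\Gamma$, define
$$m_x(\omega)=\lim_{n\to\infty}\ \inf_{i\leq-n,\ j\geq n}\Delta(\omega_i^{-1}x\,\omega_j)\in[-\infty,+\infty].$$
Since $\omega_i^{-1}\omega_j=g_{i+1}\cdots g_j$, the function $m_e$ is $T$-invariant. So it is almost surely equal to a constant $m\in[-\infty,+\infty]$.

We claim that $m_x=m$ almost surely, for every $x$. Write $x=s_1\cdots s_k$ with $\mu(s_1),\dots,\mu(s_k)>0$, and condition on the event $\{g_1=s_1,\dots,g_k=s_k\}$, which has positive probability. On this event,
$$\omega_i^{-1}\omega_{k+j}=(g_{i+1}\cdots g_0)\,x\,(g_{k+1}\cdots g_{k+j})\qquad(i\leq0\leq j),$$
and the increments on the right are still independent with law $\mu$. Thus the conditional law of $m_e$, which is the Dirac mass at $m$, is the law of $m_x$. This proves the claim.

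As $\Gamma$ is countable, we can fix one path $\omega$ for which $\omega_{\pm\infty}$ exist, $\alpha$ and $\beta$ are finite, and $m_x(\omega)=m$ for all $x\in\Gamma$. Let $g\in\Gamma$. By Lemma~\ref{separate}, choose first $b\in A$ and then $a\in A$ such that
$$\rho(g^{-1},b\,\omega_\infty)>\epsilon_0,\qquad\rho(\omega_{-\infty},agb\,\omega_\infty)>\epsilon_0.$$
These inequalities remain true with $\omega_i$ and $\omega_j$ in place of $\omega_{-\infty}$ and $\omega_\infty$, once $-i$ and $j$ are large. We apply Proposition~\ref{additive}~c) to the products $\omega_i^{-1}\cdot(agb\,\omega_j)$ and $g\cdot(b\,\omega_j)$, and remove $a$ and $b$ using \eqref{lipschitz}. With $C_1=2C_0+2LR_0$, this gives
$$\big|\Delta(\omega_i^{-1}agb\,\omega_j)-\Delta(\omega_i^{-1})-\Delta(g)-\Delta(\omega_j)\big|\leq C_1.$$
Since $m_{agb}(\omega)=m$, taking lower limits shows that $m$ is finite and that
$$|m-\alpha-\beta-\Delta(g)|\leq C_1.$$
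The numbers $m$, $\alpha$, $\beta$ and $C_1$ do not depend on $g$, so $\Delta$ is bounded.
\end{proof}

\subsection{Comparison of the measures}
The harmonic measure can be obtained by Patterson's construction, with the Green function as a weight. This gives the next implication.

\begin{proposition}\label{fourimpliesthree}
If $|\Delta|\leq C$ on $\Gamma$, then $\ee^{-2C}\nu\leq\kappa\leq\ee^{2C}\nu$.
\end{proposition}

\begin{proof}
For a continuous function $\varphi\geq0$ on $\G$ and $0<t\leq1$, put
$$I_t(\varphi)=t\sum_{g\in\Gamma}G(e,g)\ee^{-t\|g\|}\varphi(g)=\int_0^\infty E\Big[\ee^{-t\|\omega_{\lfloor r/t\rfloor}\|}\varphi(\omega_{\lfloor r/t\rfloor})\Big]\,dr.$$
For fixed $r>0$, the integrand tends to $\ee^{-lr}\int\varphi\,d\nu$ as $t\to0$. Writing $n=\lfloor r/t\rfloor$, Lemma~\ref{decay} bounds it by $(\ee^{-tcn}+\ee^{-cn})\max\varphi\leq2\ee^{-c(r-1)}\max\varphi$. By dominated convergence, $I_t(\varphi)\to\frac1l\int\varphi\,d\nu$, and so $I_t(\varphi)/I_t(1)\to\int\varphi\,d\nu$.

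On the other hand, $G(e,g)=G(e,e)\ee^{\Delta(g)}\ee^{-v\|g\|}$, whence
$$\ee^{-2C}\frac{I_t(\varphi)}{I_t(1)}\leq\int\varphi\,d\kappa_{v+t}\leq\ee^{2C}\frac{I_t(\varphi)}{I_t(1)}.$$
Let $t\to0$ along the sequence defining $\kappa$. As $\varphi$ is arbitrary, the result follows.
\end{proof}

The last step is the usual covering argument bounding the dimension of a harmonic measure, as in \cite{LePrince}. It needs only the easy half of Sullivan's shadow lemma \cite{Sullivan}, which we check on the way.

\begin{proposition}\label{twoimpliesone}
If $h<lv$, then $\nu$ is not absolutely continuous with respect to $\kappa$.
\end{proposition}

\begin{proof}
By Lemma~\ref{endpoints}, there is $\epsilon>0$ with $p:=P(\rho(\omega_{-\infty},\omega_\infty)>\epsilon)>0$. For $x\in\Gamma$, consider the open set
$$O(x)=\{z\in\G:\rho(x^{-1},x^{-1}z)>\epsilon\}.$$
If $y\in\Gamma$ and $xy\in O(x)$, then $\kappa_s(xy)\leq\ee^{sC_\epsilon-s\|x\|}\kappa_s(y)$ by Proposition~\ref{additive}~a). Summing over $y$ and passing to the weak limit on the open set $O(x)$, we get
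$$\kappa(O(x))\leq\ee^{vC_\epsilon}\ee^{-v\|x\|}.$$
Choose $\eta>0$ with $h+\eta<v(l-\eta)$, and put
$$X_n=\{x\in\Gamma:\mu^{*n}(x)\geq\ee^{-(h+\eta)n},\ \|x\|\geq(l-\eta)n\},\qquad U_n=\bigcup_{x\in X_n}O(x).$$
Since $|X_n|\leq\ee^{(h+\eta)n}$, we have $\kappa(U_n)\to0$.

By \eqref{limits}, $P(\omega_n\in X_n)\to1$. Moreover, the pair $(\omega_n^{-1},\omega_n^{-1}\omega_\infty)$ equals $((T^n\omega)_{-n},(T^n\omega)_\infty)$, so it has the law of $(\omega_{-n},\omega_\infty)$. By Fatou's lemma,
$$\liminf_n\nu(U_n)\geq\liminf_nP(\omega_\infty\in O(\omega_n))=\liminf_nP(\rho(\omega_{-n},\omega_\infty)>\epsilon)\geq p>0.$$
This excludes absolute continuity.
\end{proof}

We now assemble the proof of Theorem~\ref{main}. Condition (4) says that $\Delta$ is bounded. So Proposition~\ref{oneimpliesfour} gives $(1)\Rightarrow(4)$, and Proposition~\ref{fourimpliesthree} gives $(4)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is immediate. Since $h\leq lv$, Proposition~\ref{twoimpliesone} gives $(2)\Rightarrow(1)$. \qed

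\end{document}
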